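\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Regular and singular free boundary points]{Regular and singular free boundary points for a semilinear vector-valued minimization problem}
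\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the whole free boundary of the system
$$\Delta u=f(|u|)\frac{u}{|u|}\chi_{\{|u|>0\}},\qquad u:\R^n\supset D\to\R^m,$$
for all $n\ge2$, $m\geq1$ and every H\"older continuous $f$ with $f(0)>0$. For monotone $f\in C^{1,\alpha}$, Du and Zhou proved that the free boundary is $C^{1,\beta}$ near points with a half-space blow-up. We classify all blow-ups, and show that the free boundary is real analytic near every point where $\{u=0\}$ has positive upper density, even though $f$ need not be differentiable. At the singular points we prove that the blow-up is unique, with a logarithmic rate, and that these points lie on $C^1$ manifolds of the expected dimensions. The main tools are an eigenvalue count on the sphere and a \L ojasiewicz inequality.

\smallskip\noindent Keywords: Free boundary; Elliptic system; Obstacle problem; Analyticity; Singular set.
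\end{abstract}
\maketitle

\section{Introduction}

Let $D\subset\R^n$ be open, $n\ge2$, $m\ge1$. This paper concerns maps $u:D\to\R^m$ satisfying
\begin{equation}\label{sys}
\Delta u=f(|u|)\,\sigma_u,\qquad \sigma_u:=\frac{u}{|u|}\chi_{\{|u|>0\}}.
\end{equation}
This is the Euler--Lagrange system of $\int_D(|\nabla u|^2+F(|u|))$, where $F'=2f$ and $F(0)=0$. The free boundary is $\Gamma=D\cap\partial\{|u|>0\}$. Near a point where $\nabla u\ne0$ it is contained in a $C^1$ hypersurface, so the set to be understood is $\Gamma_0=\Gamma\cap\{\nabla u=0\}$.

\subsection{Background of the problem}
For $m=1$, $u\ge0$ and $f\equiv1$, \eqref{sys} is the classical obstacle problem. There every blow-up is a half-space solution or a polynomial. The free boundary is analytic near points of the first kind, and the points of the second kind lie on $C^1$ manifolds; see Caffarelli \cite{Ca} and the refinements in \cite{We,CSV,FS}. For $m=1$ without a sign condition, global solutions and branch points were analysed by Shahgholian, Uraltseva and Weiss \cite{SUW1,SUW2} with the Alt--Caffarelli--Friedman formula, which has no known counterpart for $m\geq2$.

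The vector-valued theory begins with Andersson, Shahgholian, Uraltseva and Weiss \cite{ASUW}. For $f\equiv1$ they showed that the half-space solutions are isolated among homogeneous solutions, and that $\Gamma$ is $C^{1,\beta}$ near points with such a blow-up. Fotouhi, Shahgholian and Weiss \cite{FSW} treated sublinear powers and described the homogeneous solutions in the plane. For $f(s)=s^q$, $0\le q<1$, Fotouhi and Koch \cite{FK} proved that the regular part of $\Gamma$ is analytic. Du and Zhou \cite{DZ} obtained $C^{1,\beta}$ regularity of the regular part when $f\in C^{1,\alpha}$, $0<c_0\le f\le C_0$ and $0\le 2f'\le C_0$, and left the singular set open. Recently Du, Tang and Wang \cite{DTW} proved $u\in W^{2,\infty}_{\rm loc}$ for $f\equiv1$; we shall not need this. As far as we know, for $m\ge2$ neither the classification of blow-ups in dimensions $n\geq3$ nor their uniqueness at singular points was available, even for $f\equiv1$.

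\subsection{Basic assumptions and definitions}
We assume only that
\begin{equation}\label{ass}
f\in C^{0,\alpha}_{\rm loc}([0,\infty))\ \text{ for some }\alpha\in(0,1),\qquad f(0)>0.
\end{equation}
Dividing $u$ by $f(0)$, we normalize $f(0)=1$. A \emph{solution} is a continuous weak solution of \eqref{sys}, and hence belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$. The minimizers of \cite{DZ} are solutions. A \emph{model solution} solves $\Delta u=\sigma_u$. A \emph{homogeneous solution} is a nonzero model solution on $\R^n$ which is homogeneous of degree two. Blow-ups at $x\in\Gamma_0$ are limits, along sequences $r\to0$, of $u_{x,r}(y)=r^{-2}u(x+ry)$. The Weiss energy is
$$W(u,x,r)=\frac1{r^{n+2}}\int_{B_r(x)}\big(|\nabla u|^2+F(|u|)\big)-\frac2{r^{n+3}}\int_{\partial B_r(x)}|u|^2 .$$
If $v$ is a blow-up at $x$, then $W(u,x,0+)=M(v):=\int_{B_1}|v|$ (see Section 3). We put $\alpha_n=|B_1|/(2n+4)$.

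\begin{definition}
With unit vectors $\nu\in\R^n$ and $e,e_\pm\in\R^m$, let
\begin{align*}
\HH&=\{\tfrac12(x\cdot\nu)_+^2\,e\},\qquad\qquad
\TT=\{\tfrac12(x\cdot\nu)_+^2\,e_++\tfrac12(x\cdot\nu)_-^2\,e_-\},\\
\PP&=\{p(x)e:\ p\ge0\text{ a quadratic form},\ \Delta p=1\},\qquad \VV_1=\PP\cup\TT,\\
\VV_k&=\{\tfrac1{k+1}|Qx|\,Qx:\ Q:\R^n\to\R^m\text{ a partial isometry of rank }k\},\quad 2\le k\le\min(n,m).
\end{align*}
A point of $\Gamma_0$ is \emph{regular} if it has a blow-up in $\HH$. We denote by $\Sigma_k$ the set of points of $\Gamma_0$ with a blow-up in $\VV_k$.
\end{definition}

\subsection{Main results and plan of this paper}

\begin{theorem}[Classification]\label{class}
The homogeneous solutions are exactly the elements of $\HH$ and of $\VV_k$, $1\le k\le\min(n,m)$. Moreover $M=\alpha_n/2$ on $\HH$ and $M=\frac{2k}{k+1}\alpha_n$ on $\VV_k$.
\end{theorem}

\begin{theorem}[Regularity]\label{main}
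Assume \eqref{ass}, let $u$ be a solution, and let $x^0\in\Gamma_0$.
\begin{enumerate}
\item The blow-up $u_{x^0,0}=\lim_{r\to0}u_{x^0,r}$ exists in $C^1_{\rm loc}$ and is a homogeneous solution.
\item The following are equivalent: $x^0$ is regular; $W(u,x^0,0+)<\alpha_n$; the set $\{u=0\}$ has positive upper Lebesgue density at $x^0$. In this case $\Gamma$ is a real analytic hypersurface near $x^0$.
\item Otherwise $x^0\in\Sigma_k$ for exactly one $k$. There are $\kappa=\kappa(n,m)>0$, a neighbourhood $O$ of $x^0$ and $C,r_0>0$ such that
\begin{equation}\label{rate}
\|u_{x,r}-u_{x,0}\|_{L^2(B_1)}\le C|\log r|^{-\kappa}\qquad\text{for }x\in\Sigma_k\cap O,\ r\le r_0 .
\end{equation}
The set $\Sigma_k\cap O$ lies in a $C^1$ manifold of the same dimension as the subspace $\{u_{x^0,0}=0\}$. This dimension is $n-k$ if $k\geq2$, and at most $n-1$ if $k=1$.
\end{enumerate}
In particular, all of $\Gamma$ is covered by countably many $C^1$ hypersurfaces.
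\end{theorem}

\begin{remark}
Part (2) strengthens the main theorem of \cite{DZ} from $C^{1,\beta}$ to analytic and removes the monotonicity and differentiability of $f$. It also identifies the unspecified energy threshold $\bar\alpha_n$ of that paper as $\alpha_n$. The solution $|x|^2e/(2n)$ shows that this threshold cannot be raised. For $n\ge3$ the logarithm in \eqref{rate} cannot be replaced by a power of $r$, already in the classical obstacle problem \cite{FS}. We do not determine the best $\kappa$.
\end{remark}

Sections 2 and 3 collect basic estimates. Theorem \ref{class} is proved in Section 4, by comparing the spherical operator introduced in \cite{ASUW} with the linearization of the system. Section 5 contains a \L ojasiewicz inequality at every singular blow-up. It plays the part of the logarithmic epiperimetric inequality of \cite{CSV}, and gives \eqref{rate} in Section 6 by Simon's argument \cite{Si}. Section 7 completes the proof of Theorem \ref{main}. For analyticity we use, as in \cite{FK}, a hodograph transform and Angenent's parameter trick \cite{An}. Taking $\sqrt{2|u|}$ as a coordinate confines the roughness of $f$ to the normal variable. This idea is due to Koch and Nadirashvili \cite{KN} in the case of nondegenerate level sets; see also \cite{AKS} for $C^\infty$ regularity in scalar problems with oscillating nonlinearities.

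\subsection{Notations}
We write $\|\cdot\|_R$ for the norm of $L^2(B_R)$, and $\Sp=\partial B_1$, $B_R^\pm=B_R\cap\{\pm x_n>0\}$. Further, $w_s(x)=s^{-2}w(sx)$ and $Zw=x\cdot\nabla w-2w$. The space of (scalar or vector) homogeneous harmonic polynomials of degree two is $\cQ$. Once a unit vector $e\in\R^m$ is chosen, we set
\begin{equation}\label{split}
u^1=e\cdot u,\qquad \psi=u-u^1e,\qquad \theta=\psi/u^1\ \text{ where }u^1>0 .
\end{equation}
We work near zeros of $u$, so we always assume $\frac12\le f(|u|)\le2$.

\section{Non-degeneracy and comparison estimates}

In $\{u\ne0\}$ we have
\begin{equation}\label{mu}
\Delta|u|=f(|u|)+\mu,\qquad \mu:=|u|\,|\nabla\sigma_u|^2\ge0 .
\end{equation}
As in \cite{ASUW,DZ}, the maximum principle gives \emph{non-degeneracy}: if $O$ is a component of $\{u\neq0\}$, $x\in\overline O$ and $B_r(x)\subset D$, then $\sup_{O\cap B_r(x)}|u|\ge r^2/(4n)$. A locally bounded sequence of solutions with nonlinearities $f_j\to1$ locally uniformly has a subsequence converging in $C^1_{\rm loc}$. The limit is a model solution, since its Laplacian vanishes a.e.\ on its zero set. Model solutions with given boundary values are obtained by minimization \cite{ASUW}.

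\begin{lemma}\label{diff}
Let $u,v$ be model solutions in $B_R$, $w=u-v$ and $r<R$. Then
$$w\cdot\Delta w=(|u|-\sigma_v\cdot u)+(|v|-\sigma_u\cdot v)$$
is a sum of two nonnegative terms, $|w|$ and $|\partial_iu|$ are subharmonic, and
$$\sup_{B_r}|w|^2+\int_{B_r}\big(|\nabla w|^2+w\cdot\Delta w\big)\le C\|w\|_R^2,\qquad \|\nabla\partial_iu\|_r\le C\|\partial_iu\|_R .$$
\end{lemma}
\begin{proof}
The identity is immediate. The statements on $w$ follow from Kato's and Caccioppoli's inequalities. For $\partial_iu$, apply them to $u$ and its translates.
\end{proof}

The next lemma adapts a barrier argument of Caffarelli \cite{Ca}.

\begin{lemma}[Positivity]\label{pos}
Let $\ep_0=(4n+8)^{-2}$ and $\xi\in\R^m$. If a solution satisfies $\xi\cdot u\ge|u|^2-\ep_0$ in $\overline{B_1(y)}$, then $\xi\cdot u(y)\ge0$. Consequently, if $|u|\le K$ and $K(|u|-u^1)\le\ep_0/2$ in $B_{R+1}$, then
\begin{equation}\label{cone}
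u^1\geq0\quad\text{and}\quad |\psi|\le \frac{2K}{\ep_0}\Big(\sup_{B_{R+1}}|\psi|\Big)u^1\qquad\text{in }B_R .
\end{equation}
\end{lemma}
\begin{proof}
Let $y=0$, $a=f(|u|)$ and $\Psi=|u|^2-\xi\cdot u-\ep_0|x|^4$. Then $\Psi\le0$ on $\partial B_1$ and on $\{u=0\}$. Elsewhere
$$\Big(\Delta-\frac a{|u|}\Big)\Psi\ge a|u|+\frac{a\ep_0|x|^4}{|u|}-(4n+8)\ep_0|x|^2\ge0 .$$
Hence $\Psi\le0$. For \eqref{cone} take $\xi=Ke-\xi'$ with $\xi'\perp e$ and $|\xi'|\sup|\psi|\le\ep_0/2$.
\end{proof}

\section{Weiss-type monotonicity formula}

We use an averaged form of the energy of \cite{We}. Let $\rho=\frac18(1-|x|^2)_+^4$ and $\omega=(1-|x|^2)_+^3$, so that $\nabla\rho=-\omega x$, and put
$$\cW(u)=\int\rho\,(|\nabla u|^2+2|u|)-2\int\omega|u|^2 .$$
Integration by parts gives
\begin{align}
\int\rho\,(\phi\cdot\Delta w-w\cdot\Delta\phi)&=\int\omega\,(\phi\cdot Zw-w\cdot Z\phi),\label{green}\\
\cW(u)&=\int\rho|u|+\int\omega\,u\cdot Zu\quad\text{for model solutions}.\label{Wmod}
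\end{align}
Thus $\cW$ is a fixed positive multiple of $M$ on homogeneous solutions. Since $s\partial_sw_s=(Zw)_s$, for $0<s<1$ we have
\begin{equation}\label{almost}
\|w-w_s\|_R\le C_s\|Zw\|_R,\qquad \|w\|_R\le C_s\big(\|w\|_{sR}+\|Zw\|_R\big).
\end{equation}
Expansion in homogeneous harmonic polynomials shows that
\begin{equation}\label{harm}
\dist_{L^2(B_R)}(H,\cQ)\le2\|H-H_{1/2}\|_R\qquad\text{if }\Delta H=0 .
\end{equation}

\begin{lemma}\label{mono}
For $x\in\Gamma_0$ let $\Phi(x,r)=\cW(u_{x,r})+r^\alpha$ and $G(x,r)^2=\int\omega|Zu_{x,r}|^2+\frac\alpha2r^\alpha$. For small $r$, locally uniformly in $x\in\Gamma_0$,
\begin{equation}\label{mon}
G^2\le r\,\partial_r\Phi\le CG^2,\qquad \sup_{B_r(x)}|u|\le Cr^2 .
\end{equation}
The function $\Theta(x)=\Phi(x,0+)$ is finite and upper semicontinuous on $\Gamma_0$. If $x^j\to x^0$ in $\Gamma_0$, $\Theta(x^j)=\Theta(x^0)$ and $r_j\to0$, then a subsequence of $u_{x^j,r_j}$ converges in $C^1_{\rm loc}$ to a homogeneous solution $v$ with $\cW(v)=\Theta(x^0)$.
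\end{lemma}
\begin{proof}
Since $u$ is locally Lipschitz, $g=\Delta u_{x,r}-\sigma_{u_{x,r}}$ is $O(r^\alpha)$ in $B_1$. The first inequalities follow from
$$r\partial_r\cW(u_{x,r})=2\int\omega|Zu_{x,r}|^2-2\int\rho\,g\cdot Zu_{x,r}.$$
Write $u$ as the Newtonian potential of $\chi_{B_{2r}(x)}\Delta u$ plus a remainder. In $B_r(x)$ the potential has gradient $O(r)$, and the remainder is harmonic with third derivatives $O(1/r)$. As $u$ and $\nabla u$ vanish at $x$, there is $q\in\cQ$ with $\|u_{x,r}-q\|_{C^1(B_1)}\le C$. The quadratic part of $\cW$ is unchanged by subtracting $q$. Hence $\int\rho|u_{x,r}|\le \cW(u_{x,r})/2+C\le C$, and the growth bound follows because $|u|$ is subharmonic.

So $\Theta$ is a finite decreasing limit of continuous functions. For fixed $R,s>0$ and large $j$ we have $\Theta(x^0)\le\Phi(x^j,Rr_j)\le\Phi(x^j,s)\to\Phi(x^0,s)$. Thus a limit $v$ satisfies $\cW(v_R)=\Theta(x^0)$ for all $R$, which forces $Zv=0$. By non-degeneracy $v\ne0$.
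\end{proof}

Since $F(s)/s\to2$ as $s\to0$, an integration by parts now gives $W(u,x,0+)=M(v)$ for every blow-up $v$ at $x$.

\section{Homogeneous global solutions}

Let $v$ be a homogeneous solution and $\Omega=\Sp\cap\{v\ne0\}$. Write $w^\perp=w-(w\cdot\sigma_v)\sigma_v$. The linearized system is
\begin{equation}\label{jac}
\Delta w=w^\perp/|v|\qquad\text{in }\{v\ne0\}.
\end{equation}
For vector-valued $w$ and scalar $\phi$ consider the forms
$$J(w)=\int_{\Sp}|\nabla_{\Sp}w|^2+\int_\Omega\frac{|w^\perp|^2}{|v|},\qquad L(\phi)=\int_\Omega\Big(|\nabla_{\Sp}\phi|^2+\frac{\phi^2}{|v|}\Big).$$
A \emph{Jacobi field of degree $\lambda$} is a $\lambda$-homogeneous solution $w$ of \eqref{jac} with $w\in H^1(\Sp)$ and $J(w)\le\lambda(\lambda+n-2)\int_\Sp|w|^2$.

The derivatives $\partial_\xi v$ and $(Rx)\cdot\nabla v$, with $R$ skew, are Jacobi fields of degrees $1$ and $2$. Indeed, they are limits in $H^1_{\rm loc}$ of difference quotients of model solutions. Lemma \ref{diff} and Fatou's lemma give $\frac12\Delta|w|^2\ge|\nabla w|^2+\chi_{\{v\ne0\}}|w^\perp|^2/|v|$ in $\R^n$, and we test this with a radial function.

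Let $X\subset H^1(\Sp)$ be the completion of $C_c^\infty(\Omega)$ under $L$. Let $N$ be the span of the eigenfunctions of $L$ on $X$ with eigenvalue at most $2n$.

\begin{lemma}\label{count}
\begin{enumerate}
\item A Jacobi field of degree $1$ with mean zero on $\Sp$ is linear and parallel to $v$ on $\Omega$.
\item The components of $v$ are eigenfunctions of $L$ with eigenvalue $2n$. If $\sigma_v$ is not locally constant on $\Omega$, then $L$ also has a smaller eigenvalue. The $L^2(\Sp)$-projection of $N$ to the affine functions is injective, so $\dim N\le n+1$.
\item Suppose that $\dim N=n+1$ and that the components of $v$ span the eigenspace of $2n$. Then every Jacobi field of degree $2$ equals $Av+q$, where $A$ is a matrix with $Av\cdot v\equiv0$, and $q\in\cQ$ is parallel to $v$ on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is the equality case of Poincar\'e's inequality on $\Sp$.

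(2) Cutting off where $|v|$ is small shows that $|v|$ and the components of $v$ lie in $X$. The system reads $-\Delta_\Sp v+v/|v|=2nv$ in $\Omega$, and $L(|v|)=2n\int|v|^2-\int_\Omega|v|^2|\nabla\sigma_v|^2$. If $\phi\in N$ is orthogonal to the affine functions, then $2n\int\phi^2\le\int|\nabla_\Sp\phi|^2\le L(\phi)\le2n\int\phi^2$, so $\phi=0$.

(3) Let $w$ be the field and $J_0(w)=J(w)-2n\int_\Sp|w|^2$. By (2) there is $\phi\in N^m$ such that $w-\phi$ is orthogonal to all affine maps. By \eqref{jac} and density, $w$ is $J_0$-orthogonal to $X^m$. Therefore
\begin{align*}
0\le\int_\Sp\big(|\nabla_\Sp(w-\phi)|^2-2n|w-\phi|^2\big)&\le J_0(w-\phi)=J_0(w)+J_0(\phi)\\
&\le\sum_i\Big(L(\phi^i)-2n\int_\Sp(\phi^i)^2\Big)-\int_\Omega\frac{(\phi\cdot\sigma_v)^2}{|v|}\le0 .
\end{align*}
Equality holds throughout. This gives $\phi=Av$, $\phi\cdot v=0$, $w-\phi\in\cQ$ and $(w-\phi)^\perp=0$.
\end{proof}

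We also note that for $n\ge2$ a map $q\in\cQ$ parallel to $x$ is zero. Indeed $q=\ell(x)x$ with $\ell$ linear, and $\Delta q=2\nabla\ell$.

\begin{proof}[Proof of Theorem \ref{class}]
The listed maps are solutions, and their energies follow from $\int_{B_1}x_1^2=2\alpha_n$. Conversely, let $v$ be a homogeneous solution. Suppose first that $O=\{|v|+|\nabla v|>0\}$ is connected and that $v\notin\PP$. Discarding variables and components, we may assume that $v$ is not invariant in any direction and that its values span $\R^m$. If now $n=1$, then $v\in\HH$. Let $n\ge2$.

\textbf{Claim 1.} $m\ge n$.

Otherwise $\int_\Sp\partial_\xi v=0$ for some $\xi\ne0$. By Lemma \ref{count}(1), $\partial_\xi v=Bx$ with a matrix $B\ne0$. Hence $v\ne0$ a.e., and $\partial_\xi\sigma_v=\Delta\partial_\xi v=0$ in distributions. So for a.e.\ $x$ the curve $v(x+t\xi)=v(x)+tBx+\frac12t^2B\xi$, $t\in\R$, stays in the ray $[0,\infty)\sigma_v(x)$. If $B\xi=0$, this forces $B=0$. If $B\xi\neq0$, it forces $\sigma_v=B\xi/|B\xi|$ a.e., whence $v\in\PP$. Both are excluded.

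\textbf{Claim 2.} $\sigma_v$ is not locally constant on $\Omega$.

Suppose it is. Near a point where $v=0\ne\nabla v$, some component of $v$ vanishes exactly on a $C^1$ hypersurface, and $\sigma_v$ is constant on either side. The two values are parallel, since $\nabla v$ is continuous and nonzero. Thus the line $\R\sigma_v$ extends to a locally constant function on $O$. So $m=1$, contrary to Claim 1.

\textbf{Claim 3.} $v=|x|\,Qx/(n+1)$ with $Q$ orthogonal.

By Lemma \ref{count}(2) and the two claims, $n+1\le m+1\le\dim N\le n+1$. Hence $m=n$ and Lemma \ref{count}(3) applies to $(Rx)\cdot\nabla v$ for every skew $R$. Taking Laplacians, we get $(Rx)\cdot\nabla\sigma_v=A_R\sigma_v$ in distributions. The components of $\sigma_v$ therefore span an $SO(n)$-invariant subspace of $L^2(\Sp)$ of dimension at most $n$. Such a subspace is a sum of full spaces of spherical harmonics. The integrals $\int_\Sp x_i\sigma_v=(n+1)\int_\Sp x_iv$ are not all zero, by the injectivity in Lemma \ref{count}(2) and $m\ge2$. So the subspace consists of the linear functions, and $\sigma_v=Qx$ on $\Sp$. Since $|\sigma_v|$ takes only the values $0$ and $1$, $Q$ is orthogonal. Finally $Q^{-1}v-|x|x/(n+1)$ belongs to $\cQ$ and is parallel to $x$, so it vanishes.

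In general, $v\chi_{O'}$ is a homogeneous solution for each component $O'$ of $O$, because $v$ and $\nabla v$ are continuous Sobolev functions vanishing on $\partial O'$. By the above, either $O'$ is dense or $v\chi_{O'}\in\HH$. If there are several components, they must be two opposite half-spaces, and $v\in\TT$.
\end{proof}

\begin{lemma}\label{hedge}
Let $k\ge2$, $x=(z,y)\in\R^k\times\R^{n-k}$ and $v=(|z|z/(k+1),0)\in\VV_k$. Let $w\in L^\infty_{\rm loc}(\R^n)$ be a $2$-homogeneous solution of \eqref{jac}. Then $w$ is the sum of a tangent vector to the manifold $\VV_k$ at $v$ and a map $(b\cdot y)(z,0)$, $b\in\R^{n-k}$.
\end{lemma}
\begin{proof}
The set $\{z=0\}$ has zero capacity. So any solution of \eqref{jac} in $L^\infty_{\rm loc}(\R^n)$ satisfies Caccioppoli's inequality and has subharmonic modulus in all of $\R^n$. By difference quotients, its $y$-derivatives are again such solutions. A second $y$-derivative $w''$ of $w$ is $0$-homogeneous, so the subharmonic function $|w''|^2$ is constant. Then \eqref{jac} gives $\nabla w''=0$ and $(w'')^\perp=0$, so $w''=0$. Hence $w=w_0(z)+\sum_iy_iw_i(z)$, with Jacobi fields on $\R^k$ of degree $2$ and $1$ respectively.

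On $\R^k$, $L$ is the form of $-\Delta_\Sp+k+1$, and $N$ consists of the affine functions. Lemma \ref{count}(3) gives $w_0=Av$, where $A$ may be taken skew. The last $m-k$ components of $w_i$ solve $-\Delta_\Sp\phi+2\phi=0$ and so vanish. The mean of $\partial_\xi v$ on the unit sphere of $\R^k$ is $(\xi/k,0)$. Thus Lemma \ref{count}(1) gives $w_i=\partial_{\xi_i}v+b_i(z,0)$ with $\xi_i\in\R^k$. Both $Av$ and $y_i\partial_{\xi_i}v$ are infinitesimal rotations of $v$.
\end{proof}

\section{\L ojasiewicz inequality}

\begin{theorem}\label{loj}
There are $\gamma\in(0,1)$ and $C,\ep_1>0$, depending only on $n$ and $m$, with the following property. Let $u$ be a model solution in $B_8$ and let $v^*\in\VV_k$ for some $k\ge1$. If $\|u-v^*\|_8\le\ep_1$ and $\eta:=\|Zu\|_8\le\ep_1$, then
$$E:=\cW(u)-\cW(v^*)\le C\eta^{1+\gamma}.$$
\end{theorem}

Each $\VV_k$ is compact and $\cW$ is constant on it. So we may fix $v^*$ and let all constants depend on it. Throughout this section $\|u-v^*\|_8$ and $\eta$ are sufficiently small. We assume $E>0$; then $\eta>0$ by Theorem \ref{class}. Arguments by contradiction use sequences with $u\to v^*$ and $\eta\to0$. We omit the index and pass to subsequences freely.

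\subsection{Control by the direction field}

\begin{lemma}\label{dir}
Let $v\in\PP$ if $k=1$, and $v\in\VV_k$ if $k\ge2$. Put $\cD=\int\rho\,(|u|-\sigma_v\cdot u)$. Then $E\le C(\eta^{1+\gamma}+\cD)$, with $C$ and $\gamma>0$ independent of $v$.
\end{lemma}
\begin{proof}
Since $\cD$ depends on $v$ only through $\sigma_v$, after rotations we may take $v$ to be one fixed map. Let $\mathcal C\subset\cQ$ be the zero set of the continuous semialgebraic function
$$\Lambda(q)=\max_{|x|\le1/2}\big(|v|\,|v+q|-v\cdot(v+q)\big).$$
For $q\in\mathcal C$, the map $v'=v+q$ is a homogeneous solution with $\sigma_{v'}=\sigma_v$ a.e. Also $\cW(v')=\cW(v)$, because $\int\rho\,q\cdot\sigma_v=0$ by \eqref{green}. From \eqref{green} and \eqref{Wmod},
\begin{equation}\label{Eid}
E=\int\omega\,(u-v')\cdot Zu+\cD-\int\rho|v'|(1-\sigma_u\cdot\sigma_v).
\end{equation}
Let $\lambda=\eta+\cD$. Taking $v'=v$ and using $E>0$, we get $\int\rho|v||\sigma_u-\sigma_v|^2\le C\lambda$. As $|B_1\cap\{|v|<t\}|\le C\sqrt t$, it follows that $\|\Delta(u-v)\|_{1/2}\le C\lambda^{1/6}$. By \eqref{almost} and \eqref{harm} there is $q\in\cQ$ with $\|u-v-q\|_1\le C\lambda^{1/6}$. The nonnegative Lipschitz function in the definition of $\Lambda(q)$ then has integral at most $C\lambda^{1/6}$ over $B_{1/2}$. So $\Lambda(q)\le C\lambda^{1/(6n+6)}$.

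The semialgebraic \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} bounds $\dist(\cdot,\mathcal C)$ on bounded sets by a multiple of a positive power of $\Lambda$. Hence some $v'\in v+\mathcal C$ has $\|u-v'\|_1\le C\lambda^\gamma$. Now \eqref{Eid} gives $E\le C\eta\lambda^\gamma+\cD\le C(\eta^{1+\gamma}+\cD)$.
\end{proof}

\begin{lemma}\label{sym}
Let $k\ge2$ and let $v\in\VV_k$ be nearest to $u$ in $L^2(B_8)$. Then $\cD\le C\eta^2$.
\end{lemma}
\begin{proof}
Use the coordinates of Lemma \ref{hedge}. The group $O(k)\times O(m-k)$ acts on solutions by $(gu)(z,y)=\operatorname{diag}(g_1,g_2)\,u(g_1^{-1}z,y)$, and fixes $v$. The invariant maps are those of the form $a(|z|,y)\sigma_v$.

We claim that $\|u-gu\|_8\le C\eta$ for all $g$. Otherwise, along a sequence, $w=(u-gu)/\|u-gu\|_8$ satisfies $\|Zw\|_8\to0$. By Lemma \ref{diff} and \eqref{almost}, $w$ converges in $L^2(B_8)$ to a nonzero, locally bounded, $2$-homogeneous solution of \eqref{jac}. Each $w$ is orthogonal to the invariant maps. It is also orthogonal to the tangent space of $\VV_k$ at $v$, because $u-v$ and $gu-v$ are. This contradicts Lemma \ref{hedge}.

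Let $\bar u$ be the model solution in $B_6$ whose boundary values are the group average of $gu$. By Lemma \ref{diff} it is unique, hence invariant, and $|u-\bar u|\le C\eta$. Write $\bar u=a\sigma_v$. On a component of $\{\bar u\ne0\}$ where $a<0$, the quantity $|\bar u|\le|\bar u-v|$ is small. By non-degeneracy no such component meets $B_5$. So $\sigma_{\bar u}\in\{0,\sigma_v\}$ there, and Lemma \ref{diff} gives $\cD\le2\int_{B_1}(|u|-\sigma_{\bar u}\cdot u)\le C\eta^2$.
\end{proof}

\subsection{Two half-spaces}
In this subsection $v^*\in\TT$, possibly with $v^*\in\PP$ as well. Let $v\in\TT$ be nearest to $u$ in $L^2(B_8)$. Choose coordinates $x=(x',x_n)$ such that $v=p\,e_\pm$ for $\pm x_n>0$, and set
$$p=\tfrac12x_n^2,\qquad d=\|u-v\|_8,\qquad\delta=|e_+-e_-|,\qquad U=|u|,\qquad Y=U-p .$$
By \eqref{Wmod}, and \eqref{green} applied to $p$ and the subharmonic function $U$,
\begin{equation}\label{EU}
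E=\int\rho\,p\,\Delta Y+\int\omega\,Y\,ZU,\qquad |ZU|\le|Zu| .
\end{equation}
We use two conservation laws. The field $u\wedge\nabla u$ is divergence free, and its scalar product with $x$ is $u\wedge Zu$. In the notation \eqref{split},
\begin{equation}\label{cons}
\operatorname{div}(u^1\nabla\psi-\psi\nabla u^1)=0,\qquad x\cdot(u^1\nabla\psi-\psi\nabla u^1)=u^1Z\psi-\psi Zu^1,
\end{equation}
and this field equals $(u^1)^2\nabla\theta$ where $u^1>0$. The symmetric tensor $T_{ij}=\partial_iu\cdot\partial_ju-\delta_{ij}(\frac12|\nabla u|^2+U)$ is also divergence free. Hence so is $T\xi$ for the rotation field $\xi=x_i\partial_n-x_n\partial_i$, $i<n$, and $x\cdot T\xi=Zu\cdot\partial_\xi u+\partial_\xi U^2$. Integrating both laws against $\rho$ over $\{x_n>S\}$, we obtain
\begin{equation}\label{flux}
\Big|\int_{x_n=S}\rho\,u\wedge\partial_nu\Big|\le C\eta,\qquad
\Big|\int_{x_n=S}\rho\,(x_iT_{nn}-ST_{in})\Big|\le C\eta+C\sup_{B_1\cap\{x_n=S\}}U^2 .
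\end{equation}

\begin{lemma}\label{pin}
If $\delta>0$, then $|u-v|\le C(\delta^{-6}d^2+d|x_n|)$ in $B_5$.
\end{lemma}
\begin{proof}
Let $w=u-v$, so that $|w|\le C_0d$ in $B_7$. Fix $\bar x\in B_5$ with $\bar x_n=0$ and put $H=C_0d\,(|x-\bar x|^2-nx_n^2+n|x_n|)$. The function $|w|-H$ is subharmonic off $\{x_n=0\}$, and nonpositive in $B_7\cap\{|x_n|\le1\}$ outside $B_1(\bar x)$. It suffices to bound its maximum over $B_1(\bar x)$ by $C\delta^{-6}d^2$. If the maximum is positive, it is attained at a point $y$ with $y_n=0$, and it is at most $h:=|u(y)|$. Moreover $|w(x)|\le h+Cd|x-y|$ in $B_1(y)$.

We may assume $h\ge d^2$. Then $|u|\le Ch$ in $B_{2\sqrt h}(y)$, so $|\nabla u|\le C\sqrt h$ in $B_{\sqrt h}(y)$. With $R=c\delta\sqrt h$ we get $U\ge h/2$ and $|\sigma_u-\sigma_u(y)|\le\delta/4$ in $B_R(y)$. On one half of this ball, $|\sigma_u-\sigma_v|\ge\delta/4$, so $w\cdot\Delta w\ge c\delta^2h$ there. The mean of $|w|^2$ over $\partial B_R(y)$ is thus at least $h^2+c\delta^2hR^2$. It is also at most $h^2+ChdR$. Hence $\delta^3\sqrt h\le Cd$.
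\end{proof}

Under the hypothesis of the next lemma, the layer $|x_n|\lesssim\ep$ carries energy of order $\ep^3$. The point is that this term cancels, up to $O(\ep\eta)$, because of \eqref{flux}.

\begin{lemma}\label{layer}
Let $\ep$ be small, $\eta\le\ep^2$, and $|u-v|\le\ep(|x_n|+\ep)$ in $B_5$. Then there are linear functions $\ell^\pm(x')$ with coefficients $O(\ep)$ such that
\begin{equation}\label{exp}
\big|u-v-|x_n|\ell^\pm e_\pm\big|\le C(\ep^2+\ep x_n^2),\qquad \big|Y-|x_n|\ell^\pm\big|\le C\ep^2\qquad\text{in }B_3^\pm .
\end{equation}
Moreover $E\le C(\ep\eta+\ep^{3.1})$.
\end{lemma}
\begin{proof}
The two sides are symmetric. We treat $x_n>0$, using \eqref{split} with $e=e_+$.

\textbf{Claim 1.} With $t=x_n+2\ep$, we have $|\psi|\le C(\ep^3/t+\ep t^2)$ in $B_4^+$, and \eqref{exp} holds.

We have $|\psi|\le\ep t$ and $U\le t^2/2$. Since $\Delta\psi=\psi/U$, the function $|\psi|$ is a subsolution of $\Delta-2/t^2$. For $|y'|<4$ the function
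$$4\ep^3/t+4\ep\big(t|x'-y'|^2+n(2t^2-t^3)\big)$$
is a supersolution. It is at least $\ep t$ on the boundary of $\{|x'-y'|<\frac12,\ 0<x_n<\frac12\}$. Evaluating at $x'=y'$ gives the bound on $\psi$.

For $x_n\ge10\ep$ we have $u^1\ge x_n^2/4$, and for $x_n\le10\ep$ we have $U\le C\ep^2$. So $a=u^1-p$ satisfies
$$|\Delta a|=1-\sigma_u\cdot e\le C(\ep^6t^{-6}+\ep^2),\qquad|Y-a|\le C\ep^2,$$
and $|a|\le\ep^2$ on $\{x_n=0\}$. Let $H$ be harmonic in $B_4^+$, equal to $0$ on the flat boundary and to $a$ on the rest. Since $\int_{2\ep}^5t(\ep^6t^{-6}+\ep^2)\,dt\le C\ep^2$, a barrier depending only on $x_n$ gives $|a-H|\le C\ep^2$. Apply \eqref{almost} to $u$ and \eqref{harm} to the odd extension of $H$. This yields $H=x_n\ell^++O(\ep^2)$ in $B_3^+$, and the claim follows.

Now fix $S=\ep^{0.9}$. In $B_2\cap\{|x_n|\le2S\}$ we have $U\le CS^2$ and $|\nabla u|\le CS$. In $B_2\cap\{S/2\le x_n\le2S\}$, Claim 1 and interior gradient estimates give successively
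\begin{equation}\label{atS}
|\psi|\le C\ep^{2.1},\quad U|\nabla\sigma_u|\le C\ep^{1.2},\quad\Delta Y=\mu\le C\ep^{0.6},\quad|\nabla(Y-x_n\ell^+)|+|\nabla'u|\le C\ep^{1.1}.
\end{equation}
Here and below $\nabla'$ and $\Delta'$ act on $x'$.

\textbf{Claim 2.} $\int_{x_n>S}\rho\,p\,\Delta Y\le C(\ep\eta+\ep^{3.3})$.

In this region $p\Delta Y=p\mu\le C(u^1)^2|\nabla\theta|^2$. Let $\zeta(x_n)$ increase linearly from $0$ to $1$ on $[S/2,S]$ and be constant elsewhere. Testing \eqref{cons} with $\rho\zeta^2\theta$ gives
$$\int\rho\zeta^2(u^1)^2|\nabla\theta|^2\le C\eta\sup_{B_1^+}|\psi|+C\int\rho|\psi|^2|\zeta'|^2\le C(\ep\eta+\ep^{4.2}/S).$$

\textbf{Claim 3.} $I:=\int_{|x_n|<S}\rho\,p\,\Delta Y=O(\ep\eta+\ep^{3.1})$.

The measure $\Delta Y$ has bounded mass in $B_2$. So replacing $\rho$ by $\rho_S(x')=\rho(x',S)$ costs $O(S^4)$. Green's formula then gives
$$I=\int\rho_S\Big(\big[p\,\partial_nU-x_nU-\tfrac16x_n^3\big]_{x_n=-S}^{S}+\int_{-S}^SU\,dx_n\Big)dx'+O(S^4).$$
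Put $P=\frac12|\partial_nu|^2-U$. The equation implies
$$\partial_n(u\cdot\partial_nu-2x_nP)=3U-(u-2x_n\partial_nu)\cdot\Delta'u .$$
By Lemma \ref{diff}, $\|\Delta'u\|_2\le C\|\nabla'(u-v)\|_3\le C\ep$. So the last term contributes $O(\ep S^{5/2})=O(\ep^{3.25})$, and
$$I=\int\rho_S\,[K]_{-S}^S\,dx'+O(\ep^{3.25}),\qquad K=p\,\partial_nU-x_nU-\tfrac16x_n^3+\tfrac13U\partial_nU-\tfrac23x_nP .$$
On $\{x_n=S\}$ put $b=\partial_nY=\partial_nU-S$. By \eqref{atS}, $b=\ell^++O(\ep^{1.1})$ and $U=\frac12(S+b)^2-P+O(\ep^{2.4})$. Substituting the latter and using \eqref{exp}, we find
$$K=\tfrac16b^3-\tfrac13Pb+O(\ep^{3.3}),\qquad P=Sb-Y+\tfrac12b^2+O(\ep^{2.4})=O(\ep^2).$$
Thus $K=\frac16(\ell^+)^3-\frac13P\ell^++O(\ep^{3.1})$. The first term is odd in $x'$ and integrates to zero. By \eqref{atS}, $T_{nn}=P+O(\ep^{2.2})$ and $ST_{in}=O(\ep^{2.9})$. Hence \eqref{flux} gives $\int\rho_SP\ell^+=O(\ep\eta+\ep^{3.2})$. This proves Claim 3.

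Claims 2 and 3 and \eqref{EU} yield the bound on $E$.
\end{proof}

\begin{lemma}\label{lin}
Along a sequence with $\eta/d\to0$, a subsequence of $Y/d$ converges in $L^2(B_8)$ to a $2$-homogeneous function $Y_\infty\ne0$. This function is harmonic off $\{x_n=0\}$ and orthogonal to $x_ix_n$ for all $i<n$.
\end{lemma}
\begin{proof}
By Lemma \ref{diff} and \eqref{almost}, $(u-v)/d$ converges in $L^2(B_8)$ to a $2$-homogeneous $w\ne0$ in $H^1_{\rm loc}$. It solves $\Delta w=2w^\perp/x_n^2$ off the hyperplane, and $\int_{B_1}|w^\perp|^2/x_n^2<\infty$ by Fatou's lemma. On each half-sphere, the components of $w^\perp$ thus lie in the same eigenspace of $L$ as the positive function $x_n^2$. So they are multiples of $x_n^2$. Minimality of $d$ with respect to $e_\pm$ now gives $w^\perp=0$. Hence $w=Y_\infty\sigma_{v^*}$ with $Y_\infty=\lim Y/d$. Minimality with respect to the normal direction gives the orthogonality.
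\end{proof}

\begin{lemma}\label{cubic}
If $v^*\in\TT\setminus\PP$, then $d^3\le C\eta$.
\end{lemma}
\begin{proof}
Suppose that $\eta=o(d^3)$ along a sequence. Since $\delta\ge c>0$, Lemmas \ref{pin} and \ref{layer} apply with $\ep=Cd$. By \eqref{exp} and Lemma \ref{lin}, $\ell^+/d$ and $\ell^-/d$ converge to the same linear function $\ell\ne0$. Below, $e_+\neq e_-$ denote the limit directions.

Fix $|x'|<1$ and let $b=\ell(x')$. By \eqref{exp}, the maps $d^{-2}u((x',0)+dy)$ subconverge in $C^1_{\rm loc}$ to a model solution $V$ on $\R^n$ with
\begin{equation}\label{prof}
\big|V-(\tfrac12y_n^2+b|y_n|)e_\pm\big|\le C\qquad\text{for }\pm y_n\ge0 .
\end{equation}
The difference in \eqref{prof} has Laplacian $O(y_n^{-2})$. So for $i<n$ the bounded subharmonic function $|\partial_iV|$ tends to zero uniformly as $|y_n|\to\infty$. Hence $V$ depends only on $s=y_n$.

There is at most one such $V=V_b$. Indeed, if $w$ is the difference of two, then $|w|^2$ is bounded and convex, so $w$ is constant. The two solutions then have the same $\sigma$. If $w\ne0$, the difference of their moduli is continuous and equals $\pm|w|$. So $\sigma$ is constant, which contradicts $e_+\ne e_-$.

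Since $\ell$ takes positive values, $V_1$ exists by scaling. By uniqueness, $V_b(s)=b^2V_1(s/b)$ for $b>0$, and $V_b(s)=\frac12(|s|+b)_+^2e_\pm$ for $b\le0$. The quantities $P_1=\frac12|V_1'|^2-|V_1|$ and $L_1=V_1\wedge V_1'$ are constant in $s$. On $B_1\cap\{x_n=0\}$ we obtain, pointwise and boundedly,
$$d^{-2}T_{nn}\to P_1\max(\ell,0)^2,\qquad d^{-3}u\wedge\partial_nu\to L_1\max(\ell,0)^3 .$$
So \eqref{flux} with $S=0$ gives $P_1=0$ and $L_1=0$. Then $V_1$ has locally constant direction where it is nonzero, and $\sqrt{2|V_1|}$ has slope $\pm1$ there. By \eqref{prof}, $V_1=\frac12(s+1)^2e_+$ for $s>-1$ and $V_1=\frac12(s-1)^2e_-$ for $s<1$. This is impossible.
\end{proof}

\subsection{Polynomials}

\begin{lemma}\label{poly}
Let $v^*\in\PP$ and $\tau=\min_{|e|=1}\|u-(e\cdot u)e\|_8$.
\begin{enumerate}
\item $E\le C(\eta^{1+\gamma}+\tau^2)$.
\item If $v^*\notin\TT$, then $\tau\le C\eta$.
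\item If $v^*\in\TT$, then $\tau d^3\le C\eta$ and $E\le C\eta(d+\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use \eqref{split} with a minimizing $e$, with the sign for which $e$ is close to $\sigma_{v^*}$. As $|\psi|$ is subharmonic, \eqref{cone} gives $u^1\ge0$ and $|\psi|\le C\tau u^1$ in $B_6$. Thus $|u|-u^1\le C\tau^2$, and (1) follows from Lemma \ref{dir}.

We have $|\Delta u^1|\le1$ and $|\Delta\psi|\le C\tau$. Apply Harnack's inequality and gradient estimates in balls of radius $c\sqrt{u^1(x)}$. With $U=|u|$ we get, in $B_5$,
$$|\nabla u^1|^2\le Cu^1,\qquad|\nabla\psi|^2\le C\tau^2u^1,\qquad\mu\le C\tau^2 .$$
Testing \eqref{mu} with cut-offs $\min(U/t,1)$, $t\to0$, shows that $\Delta U=(1+\mu)\chi_{\{U>0\}}$ in distributions; we set $\mu=0$ on $\{U=0\}$. Testing \eqref{cons} with $\rho(x/4)\psi/(u^1+t)$, $t\to0$, gives
\begin{equation}\label{A}
A:=\int_{B_3\cap\{U>0\}}(u^1)^2|\nabla\theta|^2\le C\tau\eta,\qquad\text{and also}\quad\int_{B_3}U\mu\le CA .
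\end{equation}
Let $\mathcal O=\{x\in B_2:\dist(x,\{v^*=0\})>c_1\}$, and let $\theta_0$ be the mean of $\theta$ on a component of $\mathcal O$. By the definition of $\tau$ and \eqref{almost},
$$\tau\le\|u-u^1(e+\theta_0)\|_8\le C\eta+C\|\psi-u^1\theta_0\|_2 .$$
For a small fixed $c_1$, the set $B_2\setminus\mathcal O$ contributes at most $\tau/2$ to the right-hand side. Therefore
\begin{equation}\label{tau}
\tau\le C\eta+C\|\theta-\theta_0\|_{L^2(\mathcal O)} .
\end{equation}
On $\mathcal O$ we have $u^1\ge c$. If $v^*\notin\TT$, then $\{v^*=0\}$ has codimension at least two and $\mathcal O$ is connected. Poincar\'e's inequality, \eqref{A} and \eqref{tau} give $\tau\le C\eta+C\sqrt{\tau\eta}$, which is (2).

Let $v^*\in\TT$ and use the notation of the previous subsection. Since $e_\pm$ are close to $e$, we have $u\cdot e_\pm\ge0$ in $B_6$. So $(u-v)\cdot e_\pm$ is superharmonic in $B_6^\pm$, at least $-Cd$, and nonnegative on $\{x_n=0\}$. Hence, in $B_5$,
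\begin{equation}\label{low}
Y\ge-Cd|x_n|,\qquad\text{and so}\quad U\ge p/2\ \text{ for }|x_n|\ge Cd .
\end{equation}
With \eqref{EU} this gives $E\le C\eta d+\int\rho p\mu\le C(\eta d+A+\tau^2d^3)$. It remains to prove $\tau d^3\le C\eta$.

Suppose that $\eta=o(\tau d^3)$ along a sequence; note that $\tau,d\to0$. By \eqref{A} and \eqref{low}, $\int_{B_3}\mu\le C\tau^2d+CA/d^2=o(d)$. Since $\Delta Y\le\mu$, the limit $Y_\infty$ of Lemma \ref{lin} is superharmonic. The measure $\Delta Y_\infty$ is supported in $\{x_n=0\}$, so \eqref{green} with $\phi=|x|^2-nx_n^2$ shows that $Y_\infty\in\cQ$. By \eqref{low}, $Y_\infty\ge0$ on $\{x_n=0\}$. It does not vanish identically there, since otherwise it would be a combination of the $x_ix_n$, $i<n$.

The functions $Y/d$ are bounded and $(\Delta Y/d)_+$ has bounded mass. So $\Delta Y/d$ has locally bounded mass, and $Y/d\to Y_\infty$ in $W^{1,1}(B_2)$. By Fubini's and Egorov's theorems there is a set $\mathcal A\subset\{|x'|<1\}$ of positive measure such that $Y_\infty(\cdot,0)\geq c$ on $\mathcal A$ and a subsequence converges uniformly on $\mathcal A\times[-1,1]$. Consequently $U\ge cd$ on this set. Integrating $\partial_n\theta$ along these segments, and using Poincar\'e's inequality on each of the two components of $\mathcal O$, we see that the two means of $\theta$ differ by at most $C\sqrt A/d$. Now \eqref{tau} gives $\tau\le C\eta+C\sqrt{\tau\eta}/d$. That is, $\tau d^2\le C\eta$, a contradiction.
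\end{proof}

\begin{proof}[Proof of Theorem \ref{loj}]
For $k\ge2$ use Lemmas \ref{dir} and \ref{sym}. For $v^*\in\PP\setminus\TT$ use Lemma \ref{poly}(1) and (2).

Let $v^*\in\PP\cap\TT$. If $\tau\le\eta^{2/3}$, Lemma \ref{poly}(1) suffices. If $\eta^{2/3}\le\tau\le\eta^{0.001}$, Lemma \ref{poly}(3) gives $d\le C\eta^{1/9}$ and $E\le C\eta^{1.001}$. If $\tau\ge\eta^{0.001}$, the same lemma and the inequality $\tau\le d+C\delta$ give
$$d\le C\eta^{0.333},\qquad\delta\ge c\,\eta^{0.001}.$$
By Lemma \ref{cubic}, these two bounds also hold in the remaining case $v^*\in\TT\setminus\PP$. Given them, Lemma \ref{pin} shows that Lemma \ref{layer} applies with $\ep=C\eta^{0.33}$. Hence $E\le C\eta^{1.023}$.
\end{proof}

\section{Energy decay and uniqueness of blow-up limits}

By Lemma \ref{mono} and Theorem \ref{class}, $\Theta$ takes finitely many values. Its level sets are the set of regular points and the sets $\Sigma_k$.

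\begin{proposition}\label{uniq}
Let $x^0\in\Sigma_k$. For $x\in\Sigma_k$ near $x^0$ the blow-up is unique, and \eqref{rate} holds with $\kappa=\gamma/(1-\gamma)$.
\end{proposition}
\begin{proof}
By Lemma \ref{mono}, $u_{x,r}$ is as close to $\VV_k$ in $C^1(B_8)$ as we wish for all $x\in\Sigma_k$ near $x^0$ and all $r\le r_1$, if $r_1$ is small. Let $\tilde u$ be the model solution in $B_8$ with the boundary values of $u_{x,r/16}$. Testing the two equations with the difference gives $\|\tilde u-u_{x,r/16}\|_{H^1(B_8)}\le Cr^\alpha$.

Write $G=G(x,r)$. Then $\|Z\tilde u\|_8\le CG$ and $r^\alpha\le CG^2$, so Theorem \ref{loj} yields $\Phi(x,r/16)-\Theta(x)\le CG^{1+\gamma}$. Since $\omega$ is radially decreasing, $G(x,s)\le CG$ for $r/16\le s\le r$. By \eqref{mon}, the positive function $\phi(t)=\Phi(x,r)-\Theta(x)$ of $t=\log(r_1/r)$ therefore satisfies
$$\phi\le CG^{1+\gamma},\qquad-\phi'\ge G^2 .$$
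It follows that $\phi(t)\le Ct^{-(1+\gamma)/(1-\gamma)}$ and $G\le-C(\phi^{\gamma/(1+\gamma)})'$. As $\|\partial_tu_{x,r}\|_{1/2}\le CG$, we obtain $\|u_{x,r}-u_{x,s}\|_{1/2}\le Ct^{-\gamma/(1-\gamma)}$ for all $s<r$. Let $s\to0$ and rescale by a factor $2$.
\end{proof}

\section{Regularity of the free boundary}

\begin{proposition}\label{anal}
Near a regular point, $\Gamma$ is a real analytic hypersurface, $u$ vanishes exactly on one closed side of it, and blow-ups are unique.
\end{proposition}
\begin{proof}
Let the point be $0$, with a blow-up $\frac12(x\cdot\nu)_+^2e$, and use \eqref{split}. Applying \eqref{cone} to a rescaling gives $|\psi|\le u^1$ near $0$. There every zero of $u$ is a minimum of $u^1$, so $\Gamma=\Gamma_0$. By upper semicontinuity of $\Theta$, all nearby points of $\Gamma$ are regular. By Lemma \ref{mono}, $u_{x,r}$ is as close to $\HH$ as we wish for all $x\in\Gamma$ near $0$ and all small $r$.

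\textbf{Claim 1.} $\theta$ is H\"older continuous on $\{u\ne0\}$ near $0$.

The argument follows the pattern of the boundary Harnack proof in \cite{DS}. Consider such a rescaling, still called $u$, close to $\frac12(x\cdot\nu')_+^2e'$ in $B_4$. Take a component of $\theta$ that is not constant. Normalize it affinely to a function $\vartheta$ with infimum $0$ and supremum $1$ on $B_4\cap\{u\neq0\}$, and with $\vartheta(\nu')\ge\frac12$. Then $\phi=\vartheta u^1$ is a nonnegative linear combination of the components of $u$. So it solves a linear equation whose potential is bounded where $|u|$ is bounded below.

For fixed small $s>0$, Harnack's inequality gives $\phi\ge c_su^1$ in $B_3\cap\{x\cdot\nu'>s\}$. In the rest of $B_3$ we have $|u|\le s^2$. Thus $20(2\phi/c_s-u^1)\ge|u|^2-\ep_0$ in $B_3$, and Lemma \ref{pos} gives $\vartheta\ge c_s/2$ in $B_2$. By iteration, the oscillation of $\theta$ on $B_r(x)$ is at most $Cr^\beta$ for $x\in\Gamma$ near $0$, with some $\beta>0$.

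Let $u(y)\ne0$ and $r=\dist(y,\Gamma)$. Closeness to $\HH$ at a nearest point of $\Gamma$, together with non-degeneracy, shows that $u^1$ is comparable to $r^2$ on $B_{r/2}(y)$. The gradient estimate for $\psi-\theta(y)u^1$ gives $|\nabla\theta(y)|\le Cr^{\beta-1}$. The claim follows.

\textbf{Claim 2.} Let $\varphi=\sqrt{2|u|}$. For some $\beta\in(0,\alpha]$, the set $\{u\ne0\}$ is a $C^{1,\beta}$ domain near $0$, and the functions
\begin{equation}\label{five}
\nabla\varphi,\qquad\theta,\qquad\varphi D^2\varphi,\qquad\varphi\nabla\theta,\qquad\varphi^2D^2\theta
\end{equation}
are $C^{0,\beta}$ up to $\Gamma$. On $\Gamma$ the first is the inner normal $\nu_x$ and the last three vanish.

We have $\Delta u^1=g\chi_{\{u^1>0\}}$, where $g=f(|u|)(1+|\theta|^2)^{-1/2}$ extends to a positive H\"older function. For nonnegative solutions of this scalar problem, the positivity set is a $C^{1,\beta}$ domain near any point with a half-space blow-up \cite{Ca,Bl,FGS}. The function $\partial_iu^1$ vanishes on $\Gamma$ and solves $\Delta\partial_iu^1=\partial_ig$ in that domain. So $u^1$ is $C^{2,\beta}$ up to $\Gamma$, by the boundary estimate \cite[Corollary 8.36]{GT}. Since $u=u^1(e+\theta)$, there are unit vectors $e_x$, H\"older continuous in $x\in\Gamma$, with
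$$\big|u(y)-\tfrac12((y-x)\cdot\nu_x)_+^2e_x\big|\le C|y-x|^{2+\beta}.$$
In particular blow-ups are unique. By interior Schauder estimates, $u_{x,r}$ differs from its limit by $O(r^\beta)$ in $C^{2,\beta}(B_{1/2}(\nu_x))$. The functions \eqref{five} are scale invariant, so the claim follows.

\textbf{Claim 3.} $\Gamma$ is analytic near $0$.

Take $\nu_0$ as the $x_n$-direction, and note that $\theta(0)=0$. After a dilation, which replaces $f$ by $f(r^2\cdot)$, the functions \eqref{five} are as close in $C^{0,\beta}$ to their values at $0$ as we wish. By \eqref{mu} and \eqref{cons}, which holds for every $f$,
\begin{equation}\label{hod}
\begin{aligned}
\varphi\Delta\varphi+|\nabla\varphi|^2-1-\tfrac12\varphi^2|\nabla\sigma_u|^2&=f(\varphi^2/2)-1,\\
\varphi^2\Delta\theta+4\varphi\nabla\varphi\cdot\nabla\theta-\varphi^2\nabla\log(1+|\theta|^2)\cdot\nabla\theta&=0,
\end{aligned}
\end{equation}
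where $\sigma_u=(e+\theta)/\sqrt{1+|\theta|^2}$. Introduce the coordinates $y=(x',\varphi(x))$ and write $x_n=y_n+h(y)$. Then $\nabla_x=\nabla_y-(1+\partial_nh)^{-1}\nabla h\,\partial_n$, and $\Gamma$ is the graph of $h(\cdot,0)$. The system \eqref{hod} becomes
$$\cF(h,\theta)=(f(y_n^2/2)-1,\,0).$$
Here $\cF$ does not involve $f$. It is an analytic function of $\nabla h$, $y_nD^2h$, $\theta$, $y_n\nabla\theta$, $y_n^2D^2\theta$ near zero. Its second component vanishes when the last two arguments do. Moreover $\cF(0)=0$ and
\begin{equation}\label{linop}
\cF'(0)(h,\theta)=\big(-\Delta(y_nh),\ y_n^2\Delta\theta+4y_n\partial_n\theta\big).
\end{equation}
Thus $\cF$ is an analytic map near $0$ between the spaces $\mathcal X$ and $\mathcal Y$ of Appendix A, and $\cF'(0)$ is invertible by Lemma \ref{iso}.

Multiply $(h,\theta)$ by a cut-off which is supported in $B_{1/4}$ and equal to $1$ on $B_{1/8}$. By Claim 2 this gives an arbitrarily small $w^0\in\mathcal X$. In $B_{1/8}^+$, the function $g^0=\cF(w^0)$ depends only on $y_n$. Fix $\zeta\in C_c^\infty(B_{1/16})$ with $\zeta(0)=1$. For small $a\in\R^{n-1}\times\{0\}$ put
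$$\Psi_a(y)=y+\zeta(y)a,\qquad\cF(a,w)=\cF(w\circ\Psi_a^{-1})\circ\Psi_a .$$
The map $\Psi_a$ preserves $y_n$, and the conjugation replaces $\nabla$ by $(D\Psi_a)^{-T}\nabla$. So $\cF(a,w)$ is jointly analytic. By the analytic implicit function theorem, for small $(a,g)$ the equation $\cF(a,w)=g$ has exactly one solution in a fixed small ball of $\mathcal X$, and this solution is analytic in $(a,g)$. Now $w^0\circ\Psi_a$ lies in that ball, and $\cF(a,w^0\circ\Psi_a)=g^0\circ\Psi_a=g^0$. Hence $a\mapsto w^0(\Psi_a(0))=(h(a),\theta(a))$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Lemma \ref{mono} and Propositions \ref{uniq} and \ref{anal}. The energy criterion in (2) follows from Theorem \ref{class}. At a regular point, Proposition \ref{anal} gives analyticity and shows that $\{u=0\}$ has density $\frac12$. At a point of $\Sigma_k$ the blow-up is nonzero a.e., so the density is $0$. This proves (2).

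In (3) it remains to construct the manifold. Since $\Theta$ is upper semicontinuous and takes finitely many values, $K=\Sigma_k\cap\overline{B_s(x^0)}$ is compact for small $s$. For $x\in K$, the function $p_x=|u_{x,0}|$ is a nonnegative quadratic form by Theorem \ref{class}. By \eqref{rate} and the uniform Lipschitz bound on $u_{x,r}$, we have $|u(y)|=p_x(y-x)+o(|y-x|^2)$ uniformly in $x\in K$. Hence for $x,\bar x\in K$ at distance $r$, the polynomials $p_x(\cdot-x)$ and $p_{\bar x}(\cdot-\bar x)$ differ by $o(r^2)$ on $B_r(x)$. Their derivatives of order $j\le2$ then differ by $o(r^{2-j})$.

As in \cite{Ca}, Whitney's extension theorem gives $\Lambda\in C^2(\R^n)$ with $\nabla\Lambda=0$ on $K$ and $D^2\Lambda(x^0)=D^2p_{x^0}$. By the implicit function theorem, near $x^0$ the set $K$ lies in a $C^1$ manifold of dimension $\dim\ker D^2p_{x^0}=\dim\{u_{x^0,0}=0\}$.
\end{proof}

\appendix
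\section{The linearized hodograph system}

On $(\R/\mathbb Z)^{n-1}\times[0,1]$, let $C_0^{0,\beta}$ denote the $C^{0,\beta}$ functions vanishing on $\{y_n=0\}$, and put $\mathcal Y=C^{0,\beta}\times(C_0^{0,\beta})^{m-1}$. Let $\mathcal X$ be the Banach space of pairs $(h,\theta)$ which vanish on $\{y_n=1\}$ and satisfy
$$h,\ \nabla h,\ y_nD^2h,\ \theta\in C^{0,\beta},\qquad y_n\nabla\theta,\ y_n^2D^2\theta\in C_0^{0,\beta}.$$

\begin{lemma}\label{iso}
For $0<\beta<1$, the operator \eqref{linop} is an isomorphism from $\mathcal X$ onto $\mathcal Y$.
\end{lemma}
\begin{proof}
The conditions on $h$ say exactly that $H=y_nh$ is $C^{2,\beta}$ with zero boundary values; note that $h(y)=\int_0^1\partial_nH(y',ty_n)\,dt$. So the first component is covered by classical Schauder theory.

For the second, write $y_n=|z|$ with $z\in\R^5$. The equation $y_n^2\Delta\theta+4y_n\partial_n\theta=g$ becomes $\Delta\theta=g/|z|^2$ in $n+4$ variables. The right-hand side is bounded by $\|g\|_{C^{0,\beta}}|z|^{\beta-2}$. So it lies in $L^2$, and its absolute value has integral $O(r^{n+2+\beta})$ over any ball of radius $r$. By the standard potential estimate, the Dirichlet solution is $C^{0,\beta}$. It is radial in $z$ by uniqueness. Schauder estimates on balls of radius $y_n/4$ give
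$$y_n|\nabla\theta|+y_n^2|D^2\theta|+y_n^{2+\beta}[D^2\theta]_\beta\le C\|g\|_{C^{0,\beta}}\,y_n^\beta,$$
which are the required bounds. Injectivity holds because $\{z=0\}$ is removable for bounded harmonic functions.
\end{proof}

\end{document}
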